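\documentclass[a4paper,reqno,10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vep}{\varepsilon}

\begin{document}

\title{A short proof of the density of smooth norms in separable Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H\'ajek and Talponen proved that if a separable real Banach space has a $C^k$-smooth norm,
$1\le k\le\infty$, then its $C^k$-smooth norms are dense among all equivalent norms. We give a
short proof, valid for all $k$ at once. The approximating norm is built by explicit formulas from
a dense sequence of vectors and a dense sequence of functionals, both chosen arbitrarily.
\end{abstract}

\maketitle

\section{Introduction}

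How well the functions on a Banach space can be approximated by smooth ones depends on the geometry
of the space. For separable spaces and continuous functions the matter has long been understood. By
the work of Kurzweil \cite{kurzweil} and of Bonic and Frampton \cite{bonfram}, one separating
polynomial suffices for real analytic approximation, and one $C^k$-smooth bump function suffices for
$C^k$-smooth approximation. The monographs \cite{dgz} and \cite{hj} describe this theory.

Norms are harder to approximate, because partitions of unity destroy convexity. Suppose that a
separable space has one $C^k$-smooth norm. Are such norms then dense among the equivalent ones? For
$k=1$ a duality argument shows that they are, see \cite{dgz}. For higher $k$, Deville, Fonf and
H\'ajek settled the case of $\ell_p$ and $L_p$ in \cite{dfh1}, and that of polyhedral spaces in
\cite{dfh2}. H\'ajek and Talponen \cite{ht} obtained the general theorem, which was later applied by
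H\'ajek and Russo \cite{hr} to get finer approximations in spaces with a Schauder basis.

The proof in \cite{ht} develops the method of \cite{dfh1}, and we are not aware of an essentially
different one. It fixes a shrinking M-basis and renorms the space so that the quotients by the
initial spans are smooth. Following ideas of Zippin \cite{zp}, it replaces the dual ball by a
Cantor-like set, and it splits that set by transfinite induction into small pieces, each lying in an
affine subspace of finite codimension. The associated seminorms are then repaired near their
kernels, and a weak$^*$ compactness argument shows that the supremum over the pieces is attained.

In this note we prove the same result, Theorem \ref{t:main}, without any of these steps. The new
ingredient is Lemma \ref{l:key}. Let $p$ be the norm to be approximated, and rescale the smooth norm
so that $\|\cdot\|\le\vep p$. Take a dense sequence $(g_n)$ in the dual ball of $p$, and increasing
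finite-dimensional subspaces $E_n$ with dense union. The lemma provides a smooth substitute for the
infimal convolutions
\[
x\mapsto\inf_{y\in E_n}\bigl(p(y)+g_n(x-y)+\|x-y\|\bigr).
\]
These never exceed $(1+\vep)p(x)$, as we see by taking $y=0$. Their upper limit is at most $p(x)$, as
we see by taking $y$ near $x$. And they are at least $p(x)$ whenever $g_n$ is close to a functional
norming $x$. These three properties are all that is needed to glue them into a smooth norm. The term
$p(y)$ takes care of the directions in $E_n$, and this is why no decomposition of the dual ball is
required.

Several of our tools are borrowed. The idea of minimizing over finitely many variables, with a
perturbation that makes the Hessian invertible, comes from the key lemma of \cite{ht}; our Lemma
\ref{l:min} is a variant of it. Functions of the form ``a functional plus a small smooth seminorm''
are used in \cite{dfh1} and \cite{ht}. Passing to a level set of a locally finite sum of convex
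functions is a standard technique, see \cite{pwz}, \cite{ht} and \cite{hr}. Our way of smoothing
$p(y)$ is suggested by the Banach--Mazur representation of a separable space as a quotient of
$\ell_1$. All the lemmas are proved in full. Apart from calculus, we rely only on the Hahn--Banach
theorem and on the two classical results stated next.

\subsection{Preliminaries}

Throughout, $X$ is a non-zero real Banach space and $k\in\N\cup\{\infty\}$, with $\infty-1=\infty$.
Derivatives are taken in the Fr\'echet sense, and $D_1,D_2$ are the partial derivatives of a map of
two variables. A norm is called $C^k$-smooth if it is of class $C^k$ on $X\setminus\{0\}$. The dual
of a norm $p$ is denoted by $p^*$. For $t\in\R^n$ we write $\|t\|_1=\sum_i|t_i|$.

\begin{fact}\label{f:dual}
If $X$ is separable and has a $C^1$-smooth norm, then $X^*$ is separable.
\end{fact}

Indeed, the derivative of the norm maps the unit sphere of $X$ continuously onto the set of
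norm-attaining functionals of norm one. By the Bishop--Phelps theorem \cite{bp}, this set is dense in
the unit sphere of $X^*$.

The Implicit Function Theorem \cite[Section 10.2]{dieudonne}, with its local uniqueness assertion,
will be used in the following form.

\begin{theorem}\label{t:ift}
Let $V\subset X$ and $\Omega\subset X\times\R^n$ be open, and let $G\colon\Omega\to\R^n$ be of class
$C^m$, $1\le m\le\infty$. Let $\tau\colon V\to\R^n$ be a continuous map with graph in $\Omega$. If
$G(x,\tau(x))=0$ and $D_2G(x,\tau(x))$ is invertible for every $x\in V$, then $\tau$ is of class
$C^m$.
\end{theorem}

Finally, let $\theta$ be the convolution of $s\mapsto\max\{s-1,0\}$ with an even $C^\infty$
probability density supported in $[-\frac12,\frac12]$. Then $\theta\colon\R\to\R$ is convex,
non-decreasing and of class $C^\infty$, and
\begin{equation}\label{e:theta}
\max\{s-1,0\}\le\theta(s)\le\max\{s-\tfrac12,0\}\qquad(s\in\R).
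\end{equation}

\section{Results}

\subsection{Preparations}

The first two lemmas are routine applications of Theorem \ref{t:ift}.

\begin{lemma}\label{l:min}
Let $h\colon X\to\R$ be convex and of class $C^k$, let $T\colon\R^n\to X$ be linear, and let
$\omega\colon\R^n\to\R$ be a $C^\infty$ function whose Hessian is everywhere positive definite. Put
\[
F(x,t)=\omega(t)+h(x-Tt),
\]
and suppose that $F(x,t)\ge a\|t\|_1-b\|x\|$ for some constants $a,b>0$. Then
$u(x)=\min_{t\in\R^n}F(x,t)$ is a convex function of class $C^k$ on $X$.
\end{lemma}

\begin{proof}
The function $F(x,\cdot)$ is strictly convex and coercive, so it has a unique minimizer $\tau(x)$.
Since $F$ is jointly convex, $u$ is convex.

The map $\tau$ is continuous. Indeed, if $x_j\to x$, then $F(x_j,\tau(x_j))\le F(x_j,\tau(x))$. This
inequality shows both that $(\tau(x_j))$ is bounded and that each of its cluster points minimizes
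$F(x,\cdot)$. Hence $\tau(x_j)\to\tau(x)$.

Fix $x$ and put $t=\tau(x)$. As $F$ is convex and $D_2F(x,t)=0$, we have
$F(x+z,s)\ge F(x,t)+D_1F(x,t)[z]$ for all $z\in X$ and $s\in\R^n$. Therefore
\[
D_1F(x,t)[z]\le u(x+z)-u(x)\le F(x+z,t)-F(x,t)=D_1F(x,t)[z]+o(\|z\|).
\]
Thus $Du(x)=D_1F(x,\tau(x))$, and $u$ is of class $C^1$.

If $k\ge2$, apply Theorem \ref{t:ift} to the $C^{k-1}$ map $G=D_2F$. Here $D_2G$ is the Hessian of
$F(x,\cdot)$. It is the sum of a positive definite and a positive semidefinite matrix, so it is
invertible. Hence $\tau$ is of class $C^{k-1}$, and so is $Du$.
\end{proof}

\begin{lemma}\label{l:gauge}
Let $\Psi\colon X\to[0,\infty]$ be even, convex and lower semicontinuous, with $\Psi(0)=0$. Suppose
that $U=\{\Psi<\infty\}$ is open and bounded, and that $\Psi$ is of class $C^k$ on $U$. Then the
Minkowski functional $N$ of $B=\{\Psi\le1\}$ is an equivalent $C^k$-smooth norm.
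\end{lemma}

\begin{proof}
The set $B$ is a closed, bounded, convex and symmetric neighbourhood of $0$, so $N$ is an equivalent
norm. Let $x\ne0$ and $z=x/N(x)$. Then $z$ is a boundary point of $B$ and $z\in B\subset U$, so
$\Psi(z)=1$ by continuity. Thus $r=N(x)$ solves the equation $G(x,r)=0$, where
$G(x,r)=\Psi(x/r)-1$ is of class $C^k$ on the open set $\{(x,r):r>0,\ x/r\in U\}$. By convexity,
\[
-N(x)\,D_2G(x,N(x))=D\Psi(z)[z]\ge\Psi(z)-\Psi(0)=1.
\]
So Theorem \ref{t:ift} applies to the continuous function $N$ on $X\setminus\{0\}$.
\end{proof}

We now come to the main construction.

\begin{lemma}\label{l:key}
Let $X$ be separable with a $C^k$-smooth norm $\|\cdot\|$, and let $p$ be an equivalent norm. Let
$\vep>0$ and $\delta_n>0$, $n\in\N$. There are sets $0\in L_1\subset L_2\subset\dots\subset X$ with
dense union, and convex $C^k$ functions $u_n\colon X\to\R$, such that for every $x\in X$:
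\begin{enumerate}
\item[(i)] $u_n(x)\le p(y)+(1+\vep)p(x-y)+2\delta_n$ for all $n\in\N$ and $y\in L_n$;
\item[(ii)] $u_n(x)\ge p(x)$ for infinitely many $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplying $\|\cdot\|$ by a constant, we may assume that $\|\cdot\|\le\vep p$. Choose a dense
sequence $(x_i)$ in the sphere $\{p=1\}$ and, by Fact \ref{f:dual}, a dense sequence $(g_n)$ in the
open ball $\{p^*<1\}$. Let $L_n=\R x_1\cup\dots\cup\R x_n$. For $t\in\R^n$ and $z\in X$ put
\[
T_nt=\sum_{i=1}^nt_ix_i,\qquad
\omega_n(t)=\sum_{i=1}^n\sqrt{t_i^2+(\delta_n/n)^2},\qquad
h_n(z)=g_n(z)+\delta_n+\delta_n\theta\Bigl(\frac{\|z\|}{\delta_n}\Bigr).
\]
The Hessian of $\omega_n$ is diagonal with positive diagonal entries. The function $h_n$ is convex,
and it is of class $C^k$ on all of $X$ because $\theta$ vanishes near $0$. By the triangle inequality
and \eqref{e:theta},
\begin{gather}
p(T_nt)\le\|t\|_1\le\omega_n(t)\le\|t\|_1+\delta_n,\label{e:omega}\\
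g_n(z)+\|z\|\le h_n(z)\le g_n(z)+\|z\|+\delta_n.\label{e:h}
\end{gather}
Define
\[
u_n(x)=\min_{t\in\R^n}\bigl(\omega_n(t)+h_n(x-T_nt)\bigr).
\]
By \eqref{e:omega} and \eqref{e:h}, the expression being minimized is at least
$(1-p^*(g_n))\|t\|_1-p(x)$. So $u_n$ is convex and of class $C^k$, by Lemma \ref{l:min}.

To prove (i), write $y=sx_i$ with $i\le n$, and let $t$ be $s$ times the $i$-th unit vector of
$\R^n$. Then $T_nt=y$ and $\omega_n(t)\le p(y)+\delta_n$, while
$h_n(x-y)\le(1+\vep)p(x-y)+\delta_n$.

To prove (ii), take $f\in X^*$ with $p^*(f)=1$ and $f(x)=p(x)$. The set
\[
\{g\in X^*:\ p^*(g)<1,\ \|f-g\|^*<1\}
\]
is open and non-empty, so it contains $g_n$ for infinitely many $n$. For these $n$ we have
$h_n\ge g_n+\|\cdot\|\ge f$. Hence, for every $t\in\R^n$,
\[
\omega_n(t)+h_n(x-T_nt)\ge f(T_nt)+f(x-T_nt)=p(x).\qedhere
\]
\end{proof}

\subsection{Approximation by $C^k$-smooth norms}

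We can now prove the theorem of H\'ajek and Talponen.

\begin{theorem}\label{t:main}
Let $X$ be a separable Banach space with a $C^k$-smooth norm, where $k\in\N\cup\{\infty\}$. For every
equivalent norm $p$ on $X$ and every $0<\vep<1$ there is a $C^k$-smooth norm $N$ such that
\[
p\le N\le\frac{1+\vep}{1-\vep}\,p.
\]
In particular, $p$ is a limit of equivalent $C^k$-smooth norms, uniformly on bounded sets.
\end{theorem}

\begin{proof}
Apply Lemma \ref{l:key} with $\delta_n=\vep/(4n)$, and put
\[
\varphi_n(x)=\theta\Bigl(2+\frac{u_n(x)-1}{\delta_n}\Bigr),\qquad
\Phi=\sum_{n=1}^\infty\varphi_n .
\]
Each $\varphi_n$ is non-negative, convex and of class $C^k$. Hence $\Phi\colon X\to[0,\infty]$ is
convex and lower semicontinuous. Let $U=\{p<1\}$.

If $x\notin U$, then (ii) gives $\varphi_n(x)\ge\theta(2)\ge1$ for infinitely many $n$. So
$\Phi=\infty$ outside $U$.

On the other hand, $\varphi_n(x)=0$ as soon as $u_n(x)\le1-2\delta_n$. By (i), therefore,
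\begin{equation}\label{e:zero}
\varphi_n(x)=0\quad\text{if}\quad p(y)+(1+\vep)p(x-y)\le1-\frac{\vep}{n}\quad\text{for some }y\in L_n.
\end{equation}
Taking $y=0$, we see that $\Phi=0$ on the ball $\{p\le\frac{1-\vep}{1+\vep}\}$.

Now let $a\in U$. Since the sets $L_m$ increase and have dense union, we can choose $y$ close to $a$
and then $m$ large, so that $y\in L_m$ and
\[
p(y)+(1+\vep)p(a-y)<1-\frac{\vep}{m}.
\]
This inequality remains true when $a$ is replaced by any point of some neighbourhood of $a$. By
\eqref{e:zero}, all $\varphi_n$ with $n\ge m$ vanish on that neighbourhood. Thus $\Phi$ is locally a
finite sum on $U$, and so it is finite and of class $C^k$ there.

It follows that $\Psi(x)=\Phi(x)+\Phi(-x)$ satisfies the hypotheses of Lemma \ref{l:gauge}, and that
\[
\Bigl\{p\le\frac{1-\vep}{1+\vep}\Bigr\}\subset\{\Psi\le1\}\subset\{p<1\}.
\]
The Minkowski functional of $\{\Psi\le1\}$ is the required norm $N$.
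\end{proof}

The function $\Psi$ is lower semicontinuous and infinite on the unit sphere of $p$. So the proof also
shows that every equivalent unit ball carries a smooth convex barrier.

\begin{corollary}
Let $X$ be as in Theorem \ref{t:main}, let $U$ be the open unit ball of an equivalent norm, and let
$0<r<1$. There is an even convex function $\Psi\colon U\to[0,\infty)$ of class $C^k$ which vanishes
on $rU$ and tends to infinity at every boundary point of $U$.
\end{corollary}

\end{document}
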